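# Identifiability of nonlinear mixed effects models from one noisy measurement per subject: Application to population pharmacokinetics

Claude

*Autonomous unpublished manuscript*

## Abstract

Nonlinear mixed effects models are often fitted to designs too sparse to determine the parameters of any individual. Whether such designs determine the population parameters has been studied through examples and simulations, without a general criterion. We consider the sparsest design, in which each subject is measured once, at a common time, with additive Gaussian error of unknown variance. Suppose that the partial derivatives of the structural function satisfy no polynomial equation with polynomial coefficients. We prove that the random effects mean, their covariance and the residual variance are then locally identifiable at almost every parameter value, and that any remaining ambiguity comes from countably many affine maps. For rational differential equation models with log-normal parameters, this gives a necessary and sufficient condition: one measurement locally identifies the population exactly when the model has no scaling symmetry. This is also exactly when complete noise-free trajectories do so. For linear compartmental models, we obtain global identifiability up to the affine symmetries of the structural function. As an application, one concentration per subject generically determines all 21 population parameters of a two-compartment model that is unidentifiable in a continuously monitored individual.

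## 1. Introduction

Knowing whether a design determines the parameters of a model is a prerequisite for interpreting their estimates. The question is especially pressing in population studies in which each subject can contribute little. In destructive animal experiments and single-cell snapshot experiments, for example, a unit is measured only once. Mixed effects models accommodate such data by treating individual parameters as draws from a population distribution. It is then this distribution that must be identified.

For one individual, identifiability is well understood. Sontag (2002) showed that $2p+1$ generic measurements distinguish all distinguishable values of $p$ parameters in an analytic differential equation. One measurement clearly cannot do so. In linear mixed effects models, population identifiability reduces to conditions on the design and covariance matrices (Wang, 2013). There, one measurement at a common design point reveals only a mean and a variance, and cannot separate between-subject from residual variability.

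Lavielle and Aarons (2016) raised the identifiability question for nonlinear mixed effects models. They showed by examples that a model can be identifiable in a population without being identifiable in an individual. Janzén et al. (2018) extended Taylor series and input-output methods by comparing moments of functions of the random effects. Their approach requires complete trajectories and a separate calculation for each model. Kivva et al. (2022) identified latent Gaussian mixtures up to affine maps under injectivity assumptions, which a scalar measurement of several random effects does not satisfy. Single-sample designs have been assessed by simulation (Ette et al., 1995; Hing et al., 2001), and Browning et al. (2022) and Cassidy et al. (2025) developed numerical diagnostics. These methods examine one model and one data set at a time. To our knowledge, no general theorem says when a sparse design identifies a nonlinear mixed effects model.

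Here, we answer this question for the single-measurement design. First, we give a sufficient condition for local identifiability that applies to any analytic structural function, with the residual variance unknown. Second, we show that under this condition all generic global ambiguities are affine. Third, we prove that for log-normal differential equation models the only local obstruction is a scaling symmetry. Finally, we determine the global ambiguities of linear compartmental models.

We first describe the model and state the three theorems. We then apply them to two pharmacokinetic models. Proofs are given in the Appendix.

## 2. Method

### 2.1. Model

#### 2.1.1. Subject-specific model

Each subject has a vector of random effects $X\sim\mathcal N_p(m,V)$, independently of other subjects. Normal, log-normal and logit-normal parameters are all analytic functions of such a vector.

#### 2.1.2. Covariance model

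The covariance $V$ ranges over the positive definite elements $\mathcal V_+$ of a linear space $\mathcal V$ of symmetric matrices. We assume that $\mathcal V$ contains all diagonal matrices. This covers diagonal, block diagonal and unstructured covariances.

#### 2.1.3. Overall model

Let $a:\mathbb R^p\to\mathbb R$ be a known real-analytic structural function. Each subject yields one observation,

$$
Y=a(X)+\epsilon,\qquad X\sim\mathcal N_p(m,V),\qquad \epsilon\sim\mathcal N(0,\tau), \tag{1}
$$

with $\epsilon$ independent of $X$. The unknown parameter is

$$z=(m,V,\tau)\in\Theta=\mathbb R^p\times\mathcal V_+\times(0,\infty).$$

We write $z\sim z'$ if the two parameters give the same law of $Y$. The model is *locally identifiable* at $z$ if distinct parameters in some neighborhood of $z$ give distinct laws. "Almost every" refers to Lebesgue measure.

### 2.2. Gradient condition

Our hypothesis on the structural function is the following.

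**(G)** No nonzero polynomial $H$ satisfies $H(x,\nabla a(x))=0$ for all $x$.

Condition (G) involves neither $z$ nor any integral. Its role is as follows. When all variances are small, reweighting subjects by $e^{\lambda Y}$, suitably scaled, concentrates $(X,\epsilon)$ near one point. As $\lambda$ varies, this point traces a curve. A score that is invisible in $Y$ is a polynomial that must vanish on this curve, and (G) rules out such polynomials.

### 2.3. Dynamical models

Let $a(t,x)$ be the noise-free output at time $t$ of a subject with log-normal parameters $\theta=e^x$. We call the model *rational* if

- $a$ is real-analytic on a neighborhood of $[0,T)\times\mathbb R^p$, and
- each derivative $\partial_t^n a(0,x)$ is a rational function of $\theta$ whose denominator has no zero on the positive orthant.

This holds for any system

$$\dot c=f(c,\theta),\qquad c(0)=c_0(\theta),\qquad a=g(c,\theta)$$

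with rational $f,c_0,g$, provided that for every positive $\theta$ the solution exists on $[0,T)$ and no denominator vanishes along it. We write $a_t=a(t,\cdot)$.

### 2.4. Parameter standardization

A *scaling symmetry* is a vector $v\ne0$ with $v\cdot\nabla_x a(t,x)\equiv0$. Multiplying each $\theta_i$ by $e^{sv_i}$ then leaves the trajectory unchanged. Such symmetries are a familiar source of unidentifiability for individuals (Castro and de Boer, 2020), although not the only one.

The scaling symmetries, together with $0$, form a subspace $\mathcal S$. We choose a coordinate subspace $\mathbb R^I$ complementary to $\mathcal S$, and let $\Pi$ be the projection onto $\mathbb R^I$ along $\mathcal S$. Since $a(t,x)=a(t,\Pi x)$, even the law of the complete trajectory depends on $(m,V)$ only through $(\Pi m,\Pi V\Pi^T)$.

The restriction of $a$ to $\mathbb R^I$ is the *standardized model*. It is rational and has no scaling symmetry. Its covariance space $\Pi\mathcal V\Pi^T$ contains all diagonal matrices on $\mathbb R^I$.

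### 2.5. Linear compartmental models

A linear compartmental model with a bolus dose has

$$
a(t,x)=e^{x_0}\big(e^{tA(k)}\big)_{ji},\qquad k=(e^{x_1},\dots,e^{x_{p-1}}). \tag{2}
$$

Here $e^{x_0}$ is dose divided by volume. The $n\times n$ matrix $A(k)$ is linear in the rates $k$. For positive $k$, it has nonnegative off-diagonal entries and nonpositive column sums. Such a model is rational, and $0\le a\le e^{x_0}$.

## 3. Results

### 3.1. General structural functions

**Theorem 1.** *Suppose that $a$ satisfies (G).*

*(a) On an open subset of $\Theta$ whose complement has measure zero, model (1) is locally identifiable and its Fisher information is positive definite.*

*(b) There is a countable set $\Gamma$ of maps*

$$
\gamma(m,V,\tau)=(Jm+b,\;JVJ^T+C,\;\tau+\delta),\qquad \det J\neq0, \tag{3}
$$

*such that $\gamma(z)\sim z$ whenever both lie in $\Theta$. For almost every $z$, each $z'\sim z$ equals $\gamma(z)$ for some $\gamma\in\Gamma$.*

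### 3.2. Log-normal dynamical models

**Theorem 2.** *In a rational model, the standardized structural function satisfies (G) at all but countably many times $t\in(0,T)$. At each of these times, one noisy measurement per subject locally identifies $(\Pi m,\Pi V\Pi^T,\tau)$ for almost every $z$. In particular, the following are equivalent:*

1. *The model has no scaling symmetry.*
2. *The law of the complete noise-free trajectory locally identifies $(m,V)$ at some parameter value.*
3. *For all but countably many $t$, one noisy measurement at time $t$ locally identifies $(m,V,\tau)$ at almost every parameter value.*

### 3.3. Linear compartmental models

**Theorem 3.** *Consider model (2) with no scaling symmetry, measured at any fixed $t>0$. For almost every $z$, we have $z'\sim z$ if and only if*

$$\tau'=\tau,\qquad m'=Jm+b,\qquad V'=JVJ^T$$

*for an invertible affine map $g(x)=Jx+b$ with $a_t\circ g=a_t$.*

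### 3.4. Pharmacokinetic examples

#### 3.4.1. Two compartments with elimination from both

Take $i=j=1$ in (2), with

$$
A=\begin{pmatrix}-k_{01}-k_{21}&k_{12}\\ k_{21}&-k_{02}-k_{12}\end{pmatrix}.
$$

The complete trajectory of an individual determines only

$$e^{x_0},\qquad k_{01}+k_{21},\qquad k_{02}+k_{12},\qquad k_{12}k_{21}.$$

The five individual parameters are therefore unidentifiable. However, no nontrivial scaling preserves these four quantities, so Theorem 3 applies.

Suppose that $a_t\circ g=a_t$. Write $a_t=\sum_\alpha c_\alpha e^{\alpha\cdot x}$, which is its Taylor series in the rates. For imaginary $x$, both sides of the identity are absolutely convergent trigonometric series. Hence $J^T$ permutes the exponents, and $c_{J^T\alpha}=c_\alpha e^{\alpha\cdot b}$.

Expanding the powers of $A$ over closed walks, we find that the exponents are the vectors $(1,\nu)$, $\nu\in\mathbb N^4$, with either $\nu_{12}=\nu_{02}=0$ or $\nu_{12},\nu_{21}\ge1$. There is no cancellation, because all terms of a given degree have the same sign. These $\nu$ affinely generate $\mathbb Z^4$, and their closed convex hull is the nonnegative orthant. Thus $J^T$ acts on them by permuting the four rates.

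The permutation preserves the monomials of degree one, which are $k_{01}$ and $k_{21}$. It also preserves $k_{12}k_{21}$, the only monomial of degree two that involves another rate. It is therefore the identity, so $J=I$ and $b=0$.

With unstructured $V$, there are five means, fifteen covariances and one residual variance. At almost every parameter value, the law of one concentration determines all 21 uniquely.

#### 3.4.2. Saturable elimination

Let $\dot c=-\theta_2c/(\theta_3+c)$, with $c(0)=\theta_1$ and output $c$. No nontrivial scaling preserves both $c(0)$ and $\dot c(0)$. By Theorem 2, one measurement generically identifies all ten population parameters locally.

### 3.5. Comparison to the linearized model

Population designs are often evaluated by linearizing in the random effects (Mentré et al., 1997). Linearization replaces the law of $Y$ by

$$\mathcal N\big(a(m),\ \nabla a(m)^TV\nabla a(m)+\tau\big),$$

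whose information matrix has rank at most two. In the first example, the exact information matrix generically has rank 21.

Some form of (G) is needed. If $a(x)=x_1+h(x_2,\dots,x_p)$, then $\partial_1a=1$ and (G) fails. In this case, increasing $V_{11}$ and decreasing $\tau$ by the same amount leaves the law unchanged. This occurs when the error is additive on the log-concentration scale and the volume is log-normal.

## 4. Discussion

We showed that, for log-normal rational models with additive Gaussian error, the number of measurements per subject plays no role in generic local identifiability. One measurement identifies every population quantity that complete trajectories can identify locally, and it also identifies the residual variance. Checking a model requires only a search for scaling symmetries.

A strength of Theorem 1 is that it requires neither a differential equation nor a particular link function. In this generality, we have shown only that (G) is sufficient. We have also proved that $C=0$ and $\delta=0$ in (3) only for linear compartmental models. We do not know whether this follows from (G) alone.

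Another limitation is that identification rests on the Gaussian form of the random effects and the error. A positive definite information matrix may still be badly conditioned, so repeated measurements remain valuable for precision and for model checking. Our statements exclude a null set of parameters. They do not cover non-additive errors or unknown parameters that have no random effect.

In conclusion, the confounding of between-subject and residual variability in single-sample linear models does not carry over to nonlinear models that satisfy (G). When such a model is fitted poorly from a single-sample design, the cause is generically a shortage of information and not a continuum of equivalent parameters.

## Appendix A

A *test function* is a bounded measurable $F:\mathbb R\to\mathbb R$. Let $\varphi_z(x,w)$ be the Gaussian density of $(X,\epsilon)$, and put $f_F(z)=\mathbb E_zF(Y)$.

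For a fixed polynomial $q$, the function $z\mapsto\mathbb E_z[q(X,\epsilon)F(Y)]$ is real-analytic on $\Theta$. It may be differentiated under the integral, since $z$ enters only through $\varphi_z$. We repeatedly use the fact that a nonzero analytic function on a connected open set vanishes only on a null set.

We call $z$ *separating* if no nonzero polynomial $q$ of degree at most four has $\mathbb E_z[q(X,\epsilon)\mid Y]=0$.

### Local identifiability

Assume (G). Then no partial derivative of $a$ vanishes identically, so we may fix $m$ with $\partial_ia(m)\ne0$ for all $i$. For $u$ in a small ball about $0\in\mathbb R^p$, let $x(u)$ be the analytic solution near $m$ of

$$
x=m+\operatorname{diag}(u)\nabla a(x). \tag{A.1}
$$

**Proposition A.1.** *There is $v\in(0,\infty)^p$ such that no nonzero polynomial of degree at most four vanishes on the curve $\lambda\mapsto(x(\lambda v),\lambda)$ near $\lambda=0$.*

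*Proof.* Let $g_1,\dots,g_M$ be the monomials of degree at most four in $(x,\lambda)$. The Taylor coefficients in $\lambda$ of $g_j(x(\lambda v),\lambda)$ are polynomials in $v$. Arrange them in a matrix with $M$ columns.

Suppose the claim fails. Then all $M\times M$ minors vanish on the positive orthant, and hence identically. The columns are therefore dependent over $\mathbb R(v)$. Clearing denominators gives a nonzero polynomial $R(v,x,\lambda)$ with

$$R(v,x(\lambda v),\lambda)=0$$

whenever $\lambda v$ lies in the ball.

The derivative of $u\mapsto x(u)$ at $0$ is $\operatorname{diag}(\nabla a(m))$, which is invertible. By (A.1), the local inverse is $u_i=(x_i-m_i)/\partial_ia(x)$. Thus, for all $x$ near $m$ and all $\lambda\ne0$,

$$
R\left(\Big(\frac{x_i-m_i}{\lambda\,\xi_i}\Big)_{i},\,x,\,\lambda\right)=0\qquad\text{at }\xi=\nabla a(x).
$$

The left side is a nonzero rational function of $(x,\xi,\lambda)$, because the substitution of $\xi$ for $v$ is birational. Clear its denominators and take a nonzero coefficient of a power of $\lambda$. This gives a nonzero polynomial $H$ with $H(x,\nabla a(x))=0$ near $m$, and hence everywhere. This contradicts (G). ∎

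**Proposition A.2.** *The separating parameters form an open set $\Theta_0$ whose complement is null.*

*Proof.* Take $v$ from Proposition A.1 and put $V_0=\operatorname{diag}(v)$. We first show that $(m,hV_0,h)$ is separating for small $h>0$.

If not, there are $h\to0$ and polynomials $q_h$ of degree at most four, with coefficient vectors of norm one, whose conditional expectations vanish. Along a subsequence, $q_h\to q\ne0$.

Choose a smooth bounded $\chi$ with $\chi(y)=y$ near $a(m)$. The test function $e^{\lambda\chi/h}$ gives

$$
\int q_h\,e^{-I_\lambda/h}\,dx\,dw=0,
$$

where

$$
I_\lambda(x,w)=\tfrac12(x-m)^TV_0^{-1}(x-m)+\tfrac12w^2-\lambda\chi(a(x)+w).
$$

Fix a small ball about $(m,0)$. For small $|\lambda|$, the function $I_\lambda$ is strictly convex on this ball, and outside the ball it exceeds $I_\lambda(m,0)$ by a positive constant. It therefore has a unique global minimizer. The minimizer satisfies $x=m+\lambda V_0\nabla a(x)$ and $w=\lambda$, so it equals $(x(\lambda v),\lambda)$.

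As $h\to0$, the probability measure proportional to $e^{-I_\lambda/h}$ concentrates at this point. Its polynomial moments converge, since $I_\lambda$ differs from a positive definite quadratic by a bounded function. Hence $q(x(\lambda v),\lambda)=0$ for all small $\lambda$, contradicting Proposition A.1.

At any separating parameter, we can choose test functions $F_1,\dots,F_M$ with

$$\det\big(\mathbb E_z[g_j(X,\epsilon)F_l(Y)]\big)_{j,l}\ne0.$$

This determinant is analytic on the convex set $\Theta$, and $z$ is separating wherever it is nonzero. Both assertions follow. ∎

*Proof of Theorem 1(a).* The derivative of $\varphi_z$ in a nonzero direction is $q\varphi_z$, where $q$ is a nonzero polynomial of degree at most two. The corresponding score of $Y$ is $\mathbb E_z[q\mid Y]$. This is nonzero for $z\in\Theta_0$, so the information is positive definite.

For the same reason, the differentials of the functions $f_F$ at $z$ have no common kernel. Some $\dim\Theta$ of these functions thus form a coordinate system near $z$, which proves local identifiability. ∎

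### Global ambiguities

The next argument is related to the classical computation of the symmetries of the heat equation (Olver, 1993).

**Proposition A.3.** *Let $U\subset\Theta_0$ be a product of open balls in $m$, $V$ and $\tau$. Let $U'\subset\Theta_0$ be an open set in which distinct parameters are inequivalent. If $\psi:U\to U'$ is analytic and $\psi(z)\sim z$ on $U$, then $\psi$ has the form (3).*

*Proof.* Write $\psi=(\mu,\Sigma,\tau')$, $\partial_i=\partial/\partial m_i$ and $J=\partial\mu/\partial m$. For $B\in\mathcal V$, let $\partial_B$ denote differentiation in $V$ along $B$, and put

$$
L_B=\partial_B-\tfrac12\sum_{i,j}B_{ij}\partial_i\partial_j .
$$

The heat equation gives $L_B\varphi_z=0$. Hence $L_B(f_F\circ\psi)=L_Bf_F=0$ for every $F$. On the other hand, $L_B[\varphi_{\psi(z)}]$ is $\varphi_{\psi(z)}$ times a polynomial of degree at most four. Since $\psi(z)$ is separating, this polynomial is zero.

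The Fourier transform of $\varphi_{\psi(z)}$ is $e^E$, where

$$E=\mathrm i\mu\cdot\xi-\tfrac12\xi^T\Sigma\xi-\tfrac12\tau'\omega^2.$$

We therefore have

$$
\partial_BE-\tfrac12\sum_{i,j}B_{ij}\big(\partial_i\partial_jE+\partial_iE\,\partial_jE\big)=0. \tag{A.2}
$$

For $B=I$, the terms of degree four in $(\xi,\omega)$ give

$$\sum_i\big(\xi^T\partial_i\Sigma\,\xi+\omega^2\partial_i\tau'\big)^2=0.$$

Thus $\Sigma$ and $\tau'$ do not depend on $m$. The remaining terms of (A.2) give

$$
\partial_B\Sigma=JBJ^T,\qquad \partial_B\tau'=0,\qquad \partial_B\mu=\tfrac12\sum_{i,j}B_{ij}\partial_i\partial_j\mu. \tag{A.3}
$$

The matrix $J$ is invertible. Otherwise $\psi$, and with it every $f_F$, would have zero derivative in some direction, which is impossible on $\Theta_0$.

By (A.3), $JJ^T$ does not depend on $m$. The map $m\mapsto(JJ^T)^{-1/2}\mu$ then has orthogonal Jacobian on a ball, so it is affine. The last equation in (A.3) now shows that $\mu$ does not depend on $V$. Integrating the other two equations gives (3) for each fixed $\tau$.

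Finally, adding the same independent Gaussian noise to two equal laws keeps them equal. Since equivalent points of $U'$ coincide,

$$\psi(m,V,\tau+s)=\psi(m,V,\tau)+(0,0,s)$$

for small $s>0$. Hence $J,b,C,\delta$ do not depend on $\tau$. ∎

*Proof of Theorem 1(b).* Cover $\Theta_0$ by countably many open sets $U_n\subset\Theta_0$, each mapped diffeomorphically onto its image by a vector $M_n$ of $\dim\Theta$ functions $f_F$. Each $M_n$ is analytic on all of $\Theta$, so it maps the null set $\Theta\setminus\Theta_0$ to a null set. Consequently, almost no $z\in U_n$ is equivalent to a point outside $\Theta_0$.

Now suppose that $z\in\Theta_0$ and $z\sim z'\in U_n$. Then $z'=\psi_n(z)$, where

$$\psi_n=(M_n|_{U_n})^{-1}\circ M_n$$

is analytic on the open set $\Theta_0\cap M_n^{-1}(M_n(U_n))$. Cover this set by countably many products of balls $U$ contained in it.

If $f_F-f_F\circ\psi_n$ is not identically zero on $U$ for some $F$, then $z\sim\psi_n(z)$ holds only on a null subset of $U$. We discard that subset. Otherwise, Proposition A.3 shows that $\psi_n|_U$ is a map $\gamma$ of the form (3). The identities $f_F=f_F\circ\gamma$ extend analytically to the convex set $\Theta\cap\gamma^{-1}(\Theta)$. Let $\Gamma$ consist of the maps obtained in this way. ∎

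### Dynamical models

The second step below adapts the argument of Gordan and Noether (1876) for functions with algebraically dependent partial derivatives.

**Proposition A.4.** *If a rational model has no scaling symmetry, then $a_t$ satisfies (G) for all but countably many $t$.*

*Proof.* Suppose not. Write $a(t,x)=\sum_n a^{(n)}(x)t^n$ for the Taylor series at $t=0$.

*Step 1: a relation that does not involve $x$.* For some $D$, the monomials $G_j(t,x)$ of degree at most $D$ in $(x,\nabla a_t)$ are linearly dependent for uncountably many $t$. Every determinant $\det(G_j(t,x_l))_{j,l}$ formed from all these monomials is analytic in $t$, so it vanishes identically. Cramer's rule, applied to a largest minor that is not identically zero, gives a relation

$$\sum_jc_j(t)G_j(t,x)\equiv0,$$

with coefficients analytic on $[0,T)$ and not all zero.

Each Taylor coefficient in $t$ of this relation is a polynomial in $x$ with coefficients rational in $e^x$. The coordinates of $x$ are algebraically independent over $\mathbb R(e^x)$, as translation by $2\pi\mathrm i\mathbb Z^p$ shows. We may therefore separate the powers of $x$. This yields a nonzero polynomial $H_t(\xi)$, with coefficients analytic in $t$, such that $H_t(\nabla a_t)\equiv0$. Choose one of least degree in $\xi$.

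*Step 2: straight lines.* By minimality, the vector field $(\nabla H_t)(\nabla a_t)$ is not identically zero. Write it as $t^\nu u(t,x)$, where $u$ is analytic and $u_0=u(0,\cdot)\not\equiv0$.

Differentiating $H_t(\nabla a_t)=0$ in $x$ gives $(\nabla^2a_t)u=0$. For $t>0$, the gradient $\nabla a_t$ is thus constant along integral curves of $u(t,\cdot)$. So is $u(t,\cdot)$ itself, being a function of that gradient. The integral curves are therefore lines, and

$$
a\big(t,x+su(t,x)\big)=a(t,x)+s\,u(t,x)\cdot\nabla a_t(x). \tag{A.4}
$$

By analyticity, (A.4) holds for all real $s$ and also at $t=0$.

*Step 3: a scaling symmetry.* Let

$$\Lambda=\{\alpha\in\mathbb Z^p:\alpha\cdot u_0\equiv0\}.$$

Its orthogonal complement $\Lambda^\perp\subset\mathbb R^p$ contains all values of $u_0$, so it is nonzero. We show by induction that every $a^{(n)}$ is invariant under translation by $\Lambda^\perp$.

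The coefficient of $t^n$ on the left of (A.4) is $a^{(n)}(x+su_0(x))$ plus further terms. Each further term is a polynomial in $s$ times a derivative of some $a^{(j)}$, $j<n$, evaluated at $x+su_0(x)$. By the induction hypothesis, these derivatives do not depend on $s$. Hence

$$a^{(n)}(x+su_0(x))=\pi_x(s)$$

for a polynomial $\pi_x$.

Write $a^{(n)}=P/Q$, where $P,Q$ are finite sums of terms $c\,e^{\alpha\cdot x}$ with $\alpha\in\mathbb Z^p$. Split them as $P=\sum_\kappa P_\kappa$ and $Q=\sum_\kappa Q_\kappa$ according to the coset $\kappa$ of $\alpha$ modulo $\Lambda$. Then

$$
\sum_\kappa e^{s\,\kappa\cdot u_0(x)}\big(P_\kappa(x)-\pi_x(s)Q_\kappa(x)\big)=0 .
$$

For almost every $x$, distinct cosets have distinct values of $\kappa\cdot u_0(x)$. Distinct exponentials in $s$ are independent over the polynomials, so every bracket vanishes. Setting $s=0$ and choosing $Q_\kappa\not\equiv0$ gives $a^{(n)}=P_\kappa/Q_\kappa$. Translation by an element of $\Lambda^\perp$ multiplies $P_\kappa$ and $Q_\kappa$ by the same factor, which completes the induction.

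Every nonzero element of $\Lambda^\perp$ is thus a scaling symmetry, a contradiction. ∎

*Proof of Theorem 2.* Apply Proposition A.4 and Theorem 1(a) to the standardized model. The map $(m,V)\mapsto(\Pi m,\Pi V\Pi^T)$ is a linear surjection, so preimages of null sets are null. This proves the first two assertions and that 1 implies 3.

Equal trajectory laws give equal laws of $Y$ for a common $\tau$, so 3 implies 2. If $v$ is a scaling symmetry, then all means $m+sv$ give the same trajectory law, so 2 implies 1. ∎

### Linear compartmental models

Fix a direction $d\in\mathbb R^p$. We consider formal series $S=\sum_\alpha c_\alpha e^{\alpha\cdot x}$ that have, for each $R$, only finitely many terms with $\alpha\cdot d>-R$. Let $S_R$ be the sum of these terms.

A function $f$ has *expansion $S$ along $d$* if, for each $R$, there is $\eta>0$ such that

$$|f-S_{R+1}|\le e^{-Rs}\quad\text{on } B_s=\{|x-sd|\le\eta s\}$$

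for all large $s$. Multiplying partial sums and decreasing $\eta$ shows that $f^2$ then has expansion $S^2$.

For a symmetric matrix $D$, define

$$T_DS=\sum_\alpha c_\alpha e^{\alpha^TD\alpha/2}e^{\alpha\cdot x}.$$

Suppose that $f$ has expansion $S$ along $d$ and grows at most exponentially. If $Z$ is standard Gaussian, then as $s\to\infty$,

$$
\mathbb E f(sd+V^{1/2}Z)=(T_VS)_{R+1}(sd)+O(e^{-Rs})\qquad\text{for every }R. \tag{A.5}
$$

Indeed, the complement of $B_s$ contributes $O(e^{-cs^2})$ for some $c>0$, and each exponential integrates exactly.

**Proposition A.5.** *The function $a_t$ in (2) has an expansion with exponents in $\mathbb Z^p$ along every $d$ with rationally independent entries.*

*Proof.* Let $\Delta(\zeta,k)=\det(\zeta I-A(k))$. For a polynomial $N$, and any contour enclosing the eigenvalues,

$$
(e^{tA})_{ji}=\frac1{2\pi\mathrm i}\oint e^{t\zeta}\frac{N(\zeta,k)}{\Delta(\zeta,k)}\,d\zeta .
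$$

Since $\Delta$ is homogeneous, each monomial $k^\alpha$ in it occurs with a single power of $\zeta$. Let $\Delta_0$ be the term with the largest $\alpha\cdot d$. For small $\eta,\kappa>0$ and large $s$, we have

$$\Delta=\Delta_0(1-\rho),\qquad |\rho|\le e^{-\kappa s},$$

whenever $x\in B_s$ and $e^{-\kappa s}\le|\zeta|\le e^{\kappa s}$. No eigenvalue lies in this annulus.

The small eigenvalues contribute the integral over $|\zeta|=1$. Expanding $(1-\rho)^{-1}$ as a geometric series and integrating termwise gives an expansion of the required form. The remainder after $l$ terms is $O(e^{(K-l\kappa)s})$ for a constant $K$.

For the large eigenvalues, we use the theorem of Dmitriev and Dynkin (1946): every eigenvalue $\mu$ of a stochastic matrix of order $r\ge3$ satisfies

$$\operatorname{Re}\mu+|\operatorname{Im}\mu|\tan(\pi/r)\le1.$$

Apply it to $I+hA^T$, for small $h>0$, completed to a stochastic matrix by absorbing states. It follows that every eigenvalue $\zeta$ of $A$ has $\operatorname{Re}\zeta\le-c|\zeta|$, where $c>0$ depends only on $n$.

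We can thus enclose the large eigenvalues in a rectangle of size $e^{O(s)}$ that lies in $\operatorname{Re}\zeta\le-\tfrac c2e^{\kappa s}$ and whose boundary is at distance at least one from all eigenvalues. On this boundary, $|\Delta|\ge1$ and $|N|\le e^{O(s)}$. The contribution is at most

$$\exp\big(O(s)-\tfrac{ct}{2}e^{\kappa s}\big),$$

which does not affect the expansion. ∎

**Proposition A.6.** *Suppose that the exponents of $S$ span $\mathbb R^p$, and that $\alpha\mapsto\alpha\cdot d$ is injective on the group they generate. If $T_D(S^2)=(T_DS)^2$, then $D=0$.*

*Proof.* Order the exponents by $\alpha\cdot d$, and suppose that $D\ne0$. Let $\alpha$ be the largest exponent with $D\alpha\ne0$. Let $\beta$ be the largest exponent with $\alpha^TD\beta\ne0$. The coefficient of $e^{(\alpha+\beta)\cdot x}$ in $T_D(S^2)-(T_DS)^2$ is

$$
\sum_{\alpha'+\beta'=\alpha+\beta}c_{\alpha'}c_{\beta'}\,
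e^{(\alpha'^TD\alpha'+\beta'^TD\beta')/2}\big(e^{\alpha'^TD\beta'}-1\big).
$$

A nonzero term requires $D\alpha'\ne0$ and $D\beta'\ne0$. Hence neither $\alpha'$ nor $\beta'$ exceeds $\alpha$. If $\beta=\alpha$, this forces $\alpha'=\beta'=\alpha$.

If $\beta\ne\alpha$, then $\alpha^TD\alpha=0$ by the choice of $\beta$. Thus $\alpha^TD(\alpha'+\beta')\ne0$, and we may assume $\alpha^TD\beta'\ne0$. Then $\beta'$ does not exceed $\beta$, which forces $(\alpha',\beta')=(\alpha,\beta)$.

In either case, the sum consists of one nonzero term or two equal nonzero terms. This is a contradiction. ∎

*Proof of Theorem 3.* The stated condition clearly implies $z'\sim z$. For the converse, note that changing $t$ in (2) amounts to translating the log-rates. Translations preserve (G), so Proposition A.4 gives (G) at every $t>0$.

By Theorem 1(b), it suffices to examine a map $\gamma\in\Gamma$ and a pair $(V,\tau)$ for which $z$ and $\gamma(z)$ lie in $\Theta$. Put

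$$g(x)=Jx+b,\qquad V'=V+J^{-1}CJ^{-T},\qquad \tau'=\tau+\delta.$$

For every $m$, the variables

$$
a_t(m+V^{1/2}Z)+\sqrt\tau\,Z_0
\qquad\text{and}\qquad
(a_t\circ g)(m+V'^{1/2}Z)+\sqrt{\tau'}\,Z_0
$$

have the same law, where $Z_0$ is an independent standard normal variable.

Let $m_0\to-\infty$. Since $0\le a_t\le e^{x_0}$, the variance of the first variable tends to $\tau$. The variance of the second is at least $\tau'$, so $\tau\ge\tau'$. Letting $g(m)_0\to-\infty$ instead gives $\tau'\ge\tau$. Hence $\delta=0$, and the two structural terms have equal first and second moments for every $m$.

Choose $d$ with negative entries such that $\alpha\mapsto\alpha\cdot d$ is injective on the countable group $\mathbb Z^p+J^T\mathbb Z^p$. Along $d$, the expansion $S$ of $a_t$ is its convergent Taylor series in the rates, multiplied by $e^{x_0}$. Its exponents span $\mathbb R^p$, because (G) excludes $v\cdot\nabla a_t\equiv0$ for $v\neq0$.

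The entries of $Jd$ are rationally independent. Applying Proposition A.5 along $Jd$ and substituting $g$ gives an expansion $S'$ of $a_t\circ g$ along $d$, with exponents in $J^T\mathbb Z^p$.

Now apply (A.5) to the first two moments at $m=sd$. Uniqueness of asymptotic expansions in $s$ gives

$$
T_VS=T_{V'}S',\qquad T_V(S^2)=T_{V'}(S'^2).
$$

With $D=V-V'$, these identities imply $T_D(S^2)=(T_DS)^2$. Proposition A.6 gives $V'=V$, and so $C=0$.

Finally, $\mathbb E(a_t-a_t\circ g)(m+V^{1/2}Z)=0$ for all $m$. Completeness of the Gaussian location family yields $a_t\circ g=a_t$. ∎
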